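\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introthm}{Theorem}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\title[Plurigenera of algebraically integrable foliations]{Plurigenera of algebraically integrable foliations are not deformation invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

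\begin{document}

\begin{abstract}
We answer a question of Fan on the deformation invariance of relative log plurigenera of semistable morphisms. Invariance fails even for regular foliations with big and semiample canonical divisor: in every dimension $n\ge3$, the $m$-th plurigenus can jump by an amount of order $m^{n-2}$. For klt pairs we prove that this order is the largest possible, and that invariance holds when the base of the fibration is a curve. We also show that finite generation of the log canonical ring of a foliated surface is not a deformation invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$, and points of a parameter space are closed points.

By Siu's theorem \cite{Siu98,Siu02}, plurigenera are constant in smooth projective families. The logarithmic versions due to Hacon, McKernan and Xu are basic tools in the study of volumes and moduli of varieties of general type. One of them is the following.

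\begin{introthm}[{\cite[Theorem 1.2 and its corollaries]{HMX18}}]
Let $f\colon X\to U$ be a projective morphism to a smooth variety, and let $(X,B)$ be log smooth over $U$, with coefficients in $[0,1]\cap\bQ$. Suppose that one fibre has a good minimal model. Then
\begin{enumerate}
\item $(X,B)$ has a good minimal model over $U$, and
\item $f_*\CO_X(m(K_X+B))\to H^0(X_u,m(K_{X_u}+B_u))$ is surjective for every $u\in U$ and every $m>0$ such that $mB$ is integral.
\end{enumerate}
\end{introthm}

This paper determines how much of this invariance remains true for algebraically integrable foliations.

\medskip
\noindent\textbf{Plurigenera of Algebraically Integrable Foliations.}
Cascini and Floris \cite{CF18} studied families of foliated surfaces with reduced singularities. In the general type case they proved that $h^0(mK_{\CF_t})$ is constant for large $m$, and they showed that it may vary for small $m$.

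In arbitrary dimension, Fan \cite{Fan25} considered semistable families $f\colon(X,B)\to Z/T$ (Definition \ref{def:family}). Each $f_t\colon X_t\to Z_t$ induces a foliation $\CF_t$ with $K_{\CF_t}=K_{X_t/Z_t}$, and $(X_t,\CF_t,B_t)$ is log canonical. We say that the family has \emph{type $(r,q)$} if $\CF_t$ has rank $r$ and corank $q$, and we write
\[
n=r+q=\dim X_t,\qquad P_m(t)=h^0\bigl(X_t,m(K_{X_t/Z_t}+B_t)\bigr).
\]
Fan proved that the volume of $K_{X_t/Z_t}+B_t$ does not depend on $t$. This is the main tool in Fan's theorem on the descending chain condition for volumes of foliations. It led to the following question.

\begin{ques}[{\cite[Question 1.4]{Fan25}}]\label{ques}
Let $f\colon(X,B)\to Z/T$ be a semistable family such that $K_{X/Z}+B$ is big over $T$. Is the function $t\mapsto P_m(t)$ constant for all sufficiently divisible $m>0$?
\end{ques}

Our main result answers this question for every positive rank and corank.

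\begin{thm}\label{thm:main}
Let $r,q$ be positive integers and let $n=r+q$.
\begin{enumerate}
\item If $q\ge2$, there is a semistable family of type $(r,q)$ over a smooth pointed curve $(T,0)$ such that $f$ is smooth, $B=0$, and $K_{X/Z}$ is semiample and big over $T$, with the following property. There is a nonzero polynomial $J$ of degree $n-2$ such that
\[
P_m(0)-P_m(t)=J(m)\qquad\text{for all $t\neq0$ and all $m\gg0$.}
\]
\item If $q=1$, the same jump occurs in a semistable family of type $(r,1)$ in which $B$ is reduced and $K_{X/Z}+B$ is semiample and big over $T$.
\item If $q=1$ and $\lfloor B\rfloor=0$, then Question \ref{ques} has an affirmative answer.
\end{enumerate}
\end{thm}

The foliations in (1) are regular and their leaves are compact. So the theorem of Cascini and Floris fails on threefolds, even when there are no singularities. The canonical models of these foliations exist, but their Hilbert polynomials differ. In particular, they are not the fibres of a flat polarized family.

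\medskip
\noindent\textbf{Asymptotic Invariance and Finite Generation.}
The jumps in Theorem \ref{thm:main} are as large as possible. Besides the volume, the next coefficient in the expansion of $P_m(t)$ is also invariant.

\begin{thm}\label{thm:asymptotic}
Let $f\colon(X,B)\to Z/T$ be a semistable family such that $K_{X/Z}+B$ is big over $T$. Assume that a general fibre of $(X,B)\to Z$ has a good minimal model. Then there are a positive integer $m_0$ and a polynomial $\chi$, both independent of $t$, such that for every $t\in T$,
\[
P_m(t)=\chi(m)+O(m^{n-2})\qquad\text{as $m\to\infty$ with $m_0\mid m$.}
\]
\end{thm}

The assumption on the general fibre holds automatically if $\lfloor B\rfloor=0$, by \cite{BCHM10}. It also holds if $r\le3$.

In the examples of Theorem \ref{thm:main}, all the log canonical rings are finitely generated. Keel \cite[\S3]{Kee99} showed that $K_{X/Z}+B$ need not be semiample when $B$ is a section of a family of curves. We show that both behaviours can occur in one family.

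\begin{thm}\label{thm:fg}
There is a semistable family of type $(1,1)$ over a smooth pointed curve $(T,0)$, in which $B$ is a section and every $K_{X_t/Z_t}+B_t$ is nef and big, such that the ring
\[
\bigoplus_{m\ge0}H^0\bigl(X_t,m(K_{X_t/Z_t}+B_t)\bigr)
\]
is finitely generated if and only if $t=0$.
\end{thm}

\begin{rem}
The other problem discussed in \cite{Fan25} is whether the volumes of all canonical foliations of general type in a fixed dimension satisfy the descending chain condition (see \cite{HL21,Cas21}). We do not settle it. Our examples have constant volume and give no counterexample to it. For recent progress, see \cite{ST26,GHL26,LZ26}.
\end{rem}

\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} fixes the definitions and states the results that we quote. In Section \ref{sec:positive} we compare $P_m(t)$ with the Hilbert function of a stable family, and deduce Theorem \ref{thm:asymptotic} and Theorem \ref{thm:main}(3). In Section \ref{sec:fg} we prove Theorem \ref{thm:fg} by making Keel's first order obstruction depend on a parameter. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. There we pull back a pencil along covers of $\bP^1$ whose splitting type jumps.

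\section{Preliminaries}\label{sec:prelim}
For pairs and minimal models we follow \cite{BCHM10}, and for stable families we follow \cite{Kol23}.

\subsection{Semistable families}
A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal quasi-projective varieties with $f_*\CO_X=\CO_Z$. A pair with simple normal crossings is \emph{log smooth over $T$} if the variety and all the strata of the divisor are smooth over $T$.

\begin{defn}[{cf. \cite[Theorem 1.3]{Fan25}}]\label{def:family}
A \emph{semistable family} $f\colon(X,B)\to Z/T$ consists of contractions $f\colon X\to Z$ and $Z\to T$ of smooth varieties, reduced simple normal crossing divisors $\Sigma_X$ and $\Sigma_Z$, and a $\bQ$-divisor $B$ on $X$, such that
\begin{enumerate}
\item $f\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is toroidal and flat, with reduced fibres,
\item $(Z,\Sigma_Z)$ is log smooth over $T$, and
\item $0\le B\le\Sigma_X^h$, where $\Sigma_X^h$ is the part of $\Sigma_X$ that is horizontal over $Z$.
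\end{enumerate}
\end{defn}

\begin{rem}\label{rem:local}
In suitable analytic coordinates, the components of $f$ are products of pairwise disjoint sets of coordinates, and $\Sigma_X^h$ is defined by some of the remaining coordinates (cf. \cite{AK00}). Hence $\Sigma_X=\Sigma_X^h+f^*\Sigma_Z$, the fibres of $(X,B)\to Z$ are slc, and $(X,B)$ is log smooth over $Z\setminus\Sigma_Z$. Each $f_t$ is again semistable.
\end{rem}

\subsection{Stable families}
A morphism $g\colon(Y,B_Y)\to Z$ to a smooth variety is \emph{locally stable} if it is a flat family of pairs with slc fibres and $K_{Y/Z}+B_Y$ is $\bQ$-Cartier. In particular, at every generic point of every fibre, $g$ is smooth and $B_Y$ is zero. The family is \emph{stable} if moreover $g$ is projective and $K_{Y/Z}+B_Y$ is $g$-ample. These properties are preserved by base change.

\begin{thm}\label{thm:quoted}
Let $f\colon X\to Z$ be a contraction to a smooth variety, and let $(X,B)$ be an lc pair with rational coefficients.
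\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{HX13})} Suppose that $(X,B)$ is dlt, that it has a good minimal model over a nonempty open set $U\subset Z$, and that all its lc centres meet $f^{-1}(U)$. Then it has a good minimal model over $Z$.
\item \textup{(\cite[Corollaries 4.55 and 4.57]{Kol23})} If $f$ is locally stable and $(X,B)$ has a log canonical model over $Z$, then this model is a stable family over $Z$.
\item \textup{(\cite{Fuj18}; see \cite[Theorem 2.13]{PX17})} If $f$ is stable and $Z$ is projective, then $f_*\CO_X(m(K_{X/Z}+B))$ is nef for sufficiently divisible $m$. Consequently $K_{X/Z}+B$ is nef.
\item \textup{(\cite[Theorem 1.1]{Fuj17})} If $Z$ is a projective curve, then $f_*\CO_X(m(K_{X/Z}+B))$ is nef for every $m>0$ such that $m(K_X+B)$ is Cartier. Consequently $K_{X/Z}+B$ is nef whenever it is $f$-ample.
\end{enumerate}
\end{thm}

\subsection{Nef and big divisors}

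\begin{lem}\label{lem:cohomology}
Let $L$ be a nef and big Cartier divisor on a projective variety $Y$ of dimension $n$. Then $h^0(Y,mL)=\chi(Y,mL)+O(m^{n-2})$.
\end{lem}
\begin{proof}
By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}, there is an ample Cartier divisor $A$ such that $H^i(Y,A+N)=0$ for all $i>0$ and all nef Cartier divisors $N$. Write $kL\sim A+D$ with $k>0$ and $D$ effective. For $m\ge k$, the divisor $mL-D\sim A+(m-k)L$ has no higher cohomology. Thus $H^i(Y,mL)\cong H^i(D,mL|_D)$ for $i\ge1$. Since $L|_D$ is nef, this space has dimension $O(m^{n-1-i})$ by \cite[Theorem 1.4.40]{Laz04}.
\end{proof}

\begin{lem}\label{lem:semiample}
Let $\sigma$ be a smooth irreducible curve on a smooth projective surface $S$. Let $A$ be an ample divisor such that $L=A+\sigma$ satisfies $L\cdot\sigma=0$. Then $L$ is nef and big, and the following hold.
\begin{enumerate}
\item If $\CO_S(L)$ is trivial on a Zariski neighbourhood of $\sigma$, then $L$ is semiample.
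\item If $\CO_S(L)|_{2\sigma}$ has infinite order in $\Pic(2\sigma)$, then $L$ is not semiample.
\end{enumerate}
\end{lem}
\begin{proof}
Nefness and bigness are immediate. By Fujita's vanishing theorem there is $k>0$ such that $H^1(S,mL-k\sigma)=H^1(S,kA+(m-k)L)=0$ for all $m\ge k$. In case (1), a trivializing section of $mL$ on $k\sigma$ therefore extends to $S$. So $|mL|$ has no base points on $\sigma$. For $m\gg0$ it has none elsewhere, because it contains $|mA|+m\sigma$.

If $|mL|$ is base point free, then a general member is disjoint from $\sigma$, as $L\cdot\sigma=0$. Hence $mL$ is trivial on $2\sigma$. This proves (2).
\end{proof}

\section{Asymptotic invariance of relative log plurigenera}\label{sec:positive}
We first show that all the numbers $P_m(t)$ can be computed on one stable family.

\begin{prop}\label{prop:model}
Under the assumptions of Theorem \ref{thm:asymptotic}, the log canonical model $g\colon(Y,B_Y)\to Z$ of $(X,B)$ over $Z$ exists and is a stable family. Put $L=K_{Y/Z}+B_Y$ and $L_t=L|_{Y_t}$. There is $m_0>0$ such that $m_0L$ is Cartier and, for every $t\in T$,
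\begin{enumerate}
\item $Y_t$ is a normal variety, birational to $X_t$ over $Z_t$, and
\item for every positive multiple $m$ of $m_0$, we have
\[
g_{t*}\CO_{Y_t}(mL_t)=f_{t*}\CO_{X_t}\bigl(m(K_{X_t/Z_t}+B_t)\bigr)
\]
as sheaves of rational relative pluricanonical forms.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1}. We construct $Y$. Let $U=Z\setminus\Sigma_Z$. By Remark \ref{rem:local} and the theorem of Hacon--McKernan--Xu quoted in the introduction, $(X,B)$ has a good minimal model over $U$. Its lc centres are strata of $\Sigma_X^h$, so they dominate $Z$. By Theorem \ref{thm:quoted}(1), $(X,B)$ has a good minimal model over $Z$. Since $K_X+B$ is big over $Z$, we obtain the log canonical model $\phi\colon X\dashrightarrow Y$. It is a stable family by Theorem \ref{thm:quoted}(2).

Choose $m_0$ such that $m_0B$ is integral, $m_0L$ is Cartier and $g$-very ample, and $R^ig_*\CO_Y(mL)=0$ for all $i>0$ and all positive multiples $m$ of $m_0$. From now on $m$ denotes such a multiple. Then
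\[
\CE_m:=g_*\CO_Y(mL)=f_*\CO_X\bigl(m(K_{X/Z}+B)\bigr)
\]
is locally free, and the formation of $g_*\CO_Y(mL)$ commutes with base change.

\medskip
\noindent\textbf{Step 2}. We prove (1). Let $u\in U$. By the theorem of Hacon--McKernan--Xu, the map
\begin{equation}\label{eq:fibre}
\CE_m\otimes\bC(u)\longrightarrow H^0\bigl(X_u,m(K_{X_u}+B_u)\bigr)
\end{equation}
is surjective. By cohomology and base change it is an isomorphism. Hence $Y_u$ is the Proj of the log canonical ring of $(X_u,B_u)$. It is normal, and it has the same dimension as $X_u$ because $g$ is flat. So $\phi$ is defined at a general point of $X_u$ and restricts to a birational map $X_u\dashrightarrow Y_u$. In particular $\phi$ is quasi-finite at such a point. By Zariski's main theorem, $\phi$ is an isomorphism near that point.

Fix $t\in T$. The set $U_t=U\cap Z_t$ is dense in the smooth variety $Z_t$. The morphism $g_t\colon Y_t\to Z_t$ is flat, all its fibres are reduced and $S_2$, and its fibres over $U_t$ are normal and irreducible. Thus $Y_t$ is irreducible, and it is normal by Serre's criterion. By the previous paragraph, $\phi$ restricts to a birational map $X_t\dashrightarrow Y_t$. The resulting identification of rational relative pluricanonical forms is compatible with restriction from $X$ and from $Y$.

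\medskip
\noindent\textbf{Step 3}. We prove (2). Restriction to $X_t$ gives a map
\[
g_{t*}\CO_{Y_t}(mL_t)=\CE_m|_{Z_t}\longrightarrow f_{t*}\CO_{X_t}\bigl(m(K_{X_t/Z_t}+B_t)\bigr).
\]
It is an isomorphism over $U_t$ by \eqref{eq:fibre}, so it is injective. Let $s$ be a local section of the target. As a rational section of $\CO_{Y_t}(mL_t)$, it is regular over $U_t$. Since $Y_t$ is normal, it suffices to check that $s$ has no pole along a prime divisor $P\subset Y_t$ lying over $\Sigma_{Z_t}$.

By flatness, $P$ dominates a component of $\Sigma_{Z_t}$, and its generic point is a generic point of a fibre. At this point $g_t$ is smooth, $g_t^*\Sigma_{Z_t}=P$, and $\CO_{Y_t}(mL_t)=\omega_{Y_t/Z_t}^{\otimes m}$. Let $\eta$ be a local generator of $\omega_{Z_t}(\Sigma_{Z_t})$. Then $s\otimes\eta^{\otimes m}$ is a section of
\[
m(K_{X_t}+B_t+f_t^*\Sigma_{Z_t}).
\]
The pair $(X_t,B_t+f_t^*\Sigma_{Z_t})$ is lc, so this $m$-canonical form has a pole of order at most $m$ along $P$. This says exactly that $s$ is regular along $P$.
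\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Use the notation of Proposition \ref{prop:model}. For positive multiples $m$ of $m_0$ we have $P_m(t)=h^0(Y_t,mL_t)$. By upper semicontinuity, $K_{X_t/Z_t}+B_t$ is big for every $t$. Hence $L_t$ is big, and it is nef by Theorem \ref{thm:quoted}(3). Since $Y\to T$ is flat and projective, the polynomial $\chi(m)=\chi(Y_t,mL_t)$ does not depend on $t$. Now apply Lemma \ref{lem:cohomology} to $m_0L_t$.
\end{proof}

\begin{prop}\label{prop:curve}
Let $f\colon(X,B)\to Z/T$ be a semistable family of type $(r,1)$ such that $\lfloor B\rfloor=0$ and $K_{X/Z}+B$ is big over $T$. Then there is $m_1>0$ such that $P_m(t)$ is independent of $t$ for all positive multiples $m$ of $m_1$.
\end{prop}
\begin{proof}
A general fibre of $f$ is a klt pair of log general type, so Proposition \ref{prop:model} applies by \cite{BCHM10}. Fix $t$ and write $L_t=K_{Y_t/Z_t}+B_{Y_t}$. Let $\alpha\colon W\to X_t$ and $\beta\colon W\to Y_t$ be a common resolution. Since $m_0L_t$ is $g_t$-generated, Proposition \ref{prop:model}(2) gives
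\[
\alpha^*(K_{X_t}+B_t)\ge\beta^*(K_{Y_t}+B_{Y_t}).
\]
Thus $(Y_t,B_{Y_t})$ is klt.

As above, $L_t$ is big. Write $L_t\sim_\bQ A+E$ with $A$ ample and $E\ge0$. For a small rational number $\epsilon>0$, the pair $(Y_t,B_{Y_t}+\epsilon E)$ is klt and $L_t+\epsilon E$ is $g_t$-ample. By Theorem \ref{thm:quoted}(4), $L_t+\epsilon E$ is nef. Therefore
\[
(1+\epsilon)L_t\sim_\bQ(L_t+\epsilon E)+\epsilon A
\]
is ample. This holds for every $t$, so $L$ is ample over $T$. By Serre vanishing over $T$ and base change, there is a multiple $m_1$ of $m_0$ such that $P_m(t)=\chi(Y_t,mL_t)$ for all $t$ and all positive multiples $m$ of $m_1$. The right-hand side does not depend on $t$.
\end{proof}

\section{Finite generation is not a deformation invariant}\label{sec:fg}
We construct the family of Theorem \ref{thm:fg} from double covers of ruled surfaces that specialize to a product.

\begin{proof}[Proof of Theorem \ref{thm:fg}]
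\textbf{Step 1}. We construct the ruled surfaces and the branch curves. Let $R$ be a smooth projective curve of genus at least two. We write $K$ for $K_R$ and for its pullbacks. Choose $y\in H^0(R,K)$ with simple zeros. Multiplication by $y$ maps $H^1(R,\CO_R)$ onto $H^1(R,K)\cong\bC$, so we may choose $e\in H^1(R,\CO_R)$ with $ye\ne0$. Let
\[
0\longrightarrow\CO\xrightarrow{\ x\ }\CV\longrightarrow\CO\longrightarrow0
\]
be the extension on $R\times\bA^1$ with class $te$, where $t$ is the coordinate on $\bA^1$. Let $P=\bP(\CV)$ be the bundle of rank one quotients. The section $x$ of $\CO_P(1)$ vanishes on a section $\sigma$ of $P\to R\times\bA^1$. The normal bundle of $\sigma$ is trivial, and the relative canonical divisor of $P$ is $-2\sigma$.

The bundle $\CV_0$ is trivial, with a basis $x,s$ in which $s$ lifts $1$. Consider the binary sextic
\[
F_0=y^2s^6+\sum_{i=1}^6a_ix^is^{6-i},\qquad a_1,\dots,a_6\in H^0(R,2K)\text{ general}.
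\]
Its discriminant does not vanish at the zeros of $y$, since a general sextic divisible by $x$ has distinct roots. As $|2K|$ is base point free, the map
\[
(R\setminus\{y=0\})\times H^0(R,2K)^{\oplus6}\longrightarrow\bA^6
\]
given by the functions $a_i/y^2$ is smooth. The discriminant hypersurface in $\bA^6$ is reduced. By generic smoothness, the discriminant of $F_0$ has only simple zeros.

The kernel of $\Sym^6\CV\otimes\CO(2K)\to\CO(2K)$ is an iterated extension of copies of $\CO(2K)$, so its $H^1$ vanishes on $R\times\bA^1$. Hence $F_0$ extends to a section $F\in H^0(P,6\sigma+2K)$ with $F|_\sigma=y^2$. Since $\det\CV$ is trivial, the discriminant $\delta$ of $F$ is a section of $\CO(20K)$. Choose an open neighbourhood $T\subset\bA^1$ of $0$ over which $\{\delta=0\}$ is \'etale and disjoint from $\{y=0\}$.

\medskip
\noindent\textbf{Step 2}. We construct the semistable family. Over $T$, let $\pi\colon X'\to P$ be the double cover $w^2=F$, where $w$ is a section of $\pi^*\CO(3\sigma+K)$. Then $X'\to R\times T$ is a family of curves of genus two. Each singular fibre is irreducible with one node, near which $X'$ has the analytic equation $uv=\delta$. In particular every $X'_t$ is smooth. We have $\pi^*\sigma=\sigma_++\sigma_-$, where $\sigma_\pm$ is the section on which $w=\pm y$.

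Let $Z\to R\times T$ be the double cover $z^2=\delta$, and let $\Sigma_Z=\{z=0\}$. The base change $X'\times_{R\times T}Z$ has singularities $uv=z^2$. Let $X$ be its blow-up along the singular locus, and let $B\subset X$ be the preimage of $\sigma_+$. The blow-up is crepant. Each singular fibre of $f\colon X\to Z$ is reduced and consists of two smooth curves meeting transversally. So $f\colon(X,B)\to Z/T$ is a semistable family, with $\Sigma_X=B+f^*\Sigma_Z$.

Now fix $t\in T$, and use the same letters for restrictions to the fibres over $t$. The divisor $K_{X_t/Z_t}+B_t$ is the pullback of
\begin{equation}\label{eq:L}
L:=K_{X'_t/R}+\sigma_+\sim\pi^*(\sigma+K)+\sigma_+\sim\pi^*(2\sigma+K)-\sigma_-.
\end{equation}
The bundle $\CV_t\otimes\CO(K)$ is an extension of ample line bundles, so $\pi^*(\sigma+K)$ is ample. By adjunction $L\cdot\sigma_+=0$. Thus Lemma \ref{lem:semiample} applies, and $L$ is nef and big.

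A nef and big divisor has a finitely generated section ring if and only if it is semiample \cite[Theorem 2.3.15]{Laz04}. Semiampleness is unchanged by pullback along a surjective morphism of normal projective varieties. It therefore remains to prove that $L$ is semiample exactly when $t=0$.

\medskip
\noindent\textbf{Step 3}. We find generators of $\CO(L)$ along $\sigma_+$. On an affine open cover $\{R_i\}$ of $R$, choose lifts $s_i\in\CV_t(R_i)$ of $1$. We may arrange that $s_i-s_j=te_{ij}x$, where the cocycle $(e_{ij})$ represents $e$. Over $R_i$, the section $s_i$ generates $\CO(\sigma)$ near $\sigma$. Put
\[
h_i=w+ys_i^3.
\]
This is a section of $\pi^*\CO(3\sigma+K)$ that vanishes on $\sigma_-$.

We claim that $h_i$ generates $\pi^*\CO(3\sigma+K)(-\sigma_-)$ at every point of $\sigma_+$ over $R_i$. Where $y\ne0$, this holds because $h_i|_{\sigma_+}=2y$. At a point where $y=0$, write
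\[
(w-ys_i^3)(w+ys_i^3)=F-y^2s_i^6=xG.
\]
The sextic $F$ has distinct roots on this fibre, so $G$ does not vanish at the point. The two factors on the left vanish on $\sigma_+$ and $\sigma_-$ respectively, and their product defines $\sigma_++\sigma_-$. Hence $h_i$ is a local equation of $\sigma_-$, which proves the claim. By \eqref{eq:L}, the sections $h_i/s_i$ generate $\CO(L)$ along $\sigma_+$.

If $t=0$, we can take $s_i=s$ for all $i$. Then $\CO(L)$ is trivial near $\sigma_+$, and $L$ is semiample by Lemma \ref{lem:semiample}(1).

\medskip
\noindent\textbf{Step 4}. We compute $\CO(L)|_{2\sigma_+}$. Let $I$ be the ideal sheaf of $\sigma_+$, and write
\[
s_i/s_j=1+c_{ij},\qquad c_{ij}=te_{ij}\,x/s_j\in I.
\]
At the generic point of $\sigma_+$ we have $ys_j^3/h_j\equiv\frac12$ modulo $I$. Therefore
\[
\frac{h_i}{h_j}=1+\frac{ys_j^3}{h_j}\bigl((1+c_{ij})^3-1\bigr)\equiv1+\frac32c_{ij}\pmod{I^2}.
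\]
The scheme $2\sigma_+$ has no embedded points, so $h_i/h_j\equiv1+\frac32c_{ij}$ holds over all of $R_i\cap R_j$. The generators $h_i/s_i$ of $\CO(L)|_{2\sigma_+}$ thus have transition functions $1+\frac12c_{ij}$.

The map $\pi^*\colon\CO_R\cong\CO_\sigma(-\sigma)\to I/I^2$ vanishes exactly on $\sigma_-|_{\sigma_+}=\{y=0\}$. So it can be identified with $y\colon\CO_R\to\CO_R(K)$. Under this identification, the cocycle $(\frac12c_{ij})$ has class $\frac t2\,ye\in H^1(R,K)$.

Finally, consider the exact sequence
\[
0\to I/I^2\to\CO_{2\sigma_+}^*\to\CO_{\sigma_+}^*\to1.
\]
The global units on $\sigma_+$ are constant and lift to $2\sigma_+$, so $H^1(I/I^2)\to\Pic(2\sigma_+)$ is injective. If $t\ne0$, then $\CO(L)|_{2\sigma_+}$ comes from a nonzero element of a complex vector space, and hence has infinite order. By Lemma \ref{lem:semiample}(2), $L$ is not semiample.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
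The splitting type of a cover of $\bP^1$ is classically known to jump in families. We use the following instance.

\begin{lem}\label{lem:covers}
Let $R$ be a smooth projective curve of genus three, and let $\Gamma\subset\bP^1$ be a finite set. There are a smooth pointed affine curve $(T,0)$ and a morphism $\pi\colon R\times T\to\bP^1$ such that every $\pi_t\colon R\to\bP^1$ has degree four and is unramified over $\Gamma$, and
\[
\pi_{t*}\CO_R\cong
\begin{cases}
\CO\oplus\CO(-1)\oplus\CO(-2)\oplus\CO(-3)&\text{if }t=0,\\
\CO\oplus\CO(-2)^{\oplus3}&\text{if }t\ne0.
\end{cases}
\]
\end{lem}
\begin{proof}
Let $\pi_0$ be defined by a base point free pencil in $|K_R|$. After composing with an automorphism of $\bP^1$, we may assume that it is unramified over $\Gamma$. We have $\pi_0^*T_{\bP^1}\cong\omega_R^{\otimes2}$, with $h^0=6$ and $h^1=0$. So the scheme of morphisms $R\to\bP^1$ is smooth of dimension six at $\pi_0$.

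The morphisms that pull $\CO(1)$ back to $\omega_R$ form a closed subset, parametrized by an open subset of $\bP(H^0(R,\omega_R)^{\oplus2})=\bP^5$. Hence there is a smooth curve $T$ through $\pi_0$ such that $\pi_t^*\CO(1)\not\cong\omega_R$ for $t\ne0$. After shrinking $T$, it is affine and every $\pi_t$ is unramified over $\Gamma$.

Since $h^0(\CO_R)=1$ and $\chi(\CO_R)=-2$, we can write
\[
\pi_{t*}\CO_R\cong\CO\oplus\bigoplus_{i=1}^3\CO(-e_i),\qquad e_i\ge1,\qquad e_1+e_2+e_3=6.
\]
Then $h^0(\pi_t^*\CO(1))=2+\#\{i\mid e_i=1\}$. By Riemann--Roch, this number is $3$ for $t=0$ and $2$ for $t\ne0$. This forces the two stated splitting types.
\end{proof}

The next lemma turns this jump into a jump of sections of all large multiples of a semiample divisor.

\begin{lem}\label{lem:pencil}
Let $Y$ be a smooth projective variety of dimension $n\ge2$, and let $L$ be an ample divisor on $Y$. Consider a pencil in a linear system $|H|$ whose base scheme $\Lambda$ is smooth, nonempty and of codimension two. Let $\mu\colon\widetilde Y\to Y$ be the blow-up of $\Lambda$, and let $p\colon\widetilde Y\to\bP^1$ be the induced morphism. With $\pi$ as in Lemma \ref{lem:covers}, set
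\[
X=\widetilde Y\times_{\bP^1}(R\times T),
\]
and let $L_t$ be the pullback of $L$ to $X_t$. Then $L_t$ is semiample and big. For $t\ne0$ and every $m$,
\begin{equation}\label{eq:jump}
\begin{split}
&h^0(X_0,mL_0)-h^0(X_t,mL_t)\\
&\qquad=h^0(Y,mL-H)-2h^0(Y,mL-2H)+h^0(Y,mL-3H).
\end{split}
\end{equation}
For $m\gg0$ this equals $\chi(\Lambda,(mL-H)|_\Lambda)$, which is a nonzero polynomial in $m$ of degree $n-2$.
\end{lem}
\begin{proof}
The morphism $X_t\to Y$ is generically finite, so $L_t$ is semiample and big. As $\pi_t$ is finite, the direct image of $\CO_{X_t}$ on $\widetilde Y$ is $p^*\pi_{t*}\CO_R$. Let $E$ be the exceptional divisor of $\mu$, so that $p^*\CO(1)\cong\CO(\mu^*H-E)$. For every integer $e\ge0$,
\[
H^0\bigl(\widetilde Y,\CO(m\mu^*L)\otimes p^*\CO(-e)\bigr)
=H^0\bigl(\widetilde Y,\mu^*(mL-eH)+eE\bigr)=H^0(Y,mL-eH).
\]
Summing over $e=0,1,2,3$ for the fibre $X_0$, and over $e=0,2,2,2$ for the fibre $X_t$, gives \eqref{eq:jump}.

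For $m\gg0$, Serre vanishing allows us to replace each $h^0$ on the right of \eqref{eq:jump} by $\chi$. Twisting the Koszul resolution
\[
0\to\CO_Y(-2H)\to\CO_Y(-H)^{\oplus2}\to\CO_Y\to\CO_\Lambda\to0
\]
by $mL-H$ shows that the result is $\chi(\Lambda,(mL-H)|_\Lambda)$. Its leading coefficient is $(L^{n-2}\cdot\Lambda)/(n-2)!$, which is positive.
\end{proof}

To obtain examples without boundary or singular fibres, we need smooth fibrations with ample relative canonical divisor. They come from iterating Kodaira's construction \cite{Kod67}, in the form described in \cite[Chapter 2]{HM98}.

\begin{lem}\label{lem:kodaira}
For every $q\ge0$ there is a smooth contraction $Y\to S$ of smooth projective varieties, of relative dimension one, such that $\dim S=q$ and $K_{Y/S}$ is ample on $Y$.
\end{lem}
\begin{proof}
For $q=0$, take a curve of genus two. Given $Y\to S$, we construct an example whose base has one more dimension.

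For $y\in Y$, let $C_y$ be the fibre through $y$. Consider the triple covers of $C_y$ that are totally ramified over $y$ and \'etale elsewhere. They correspond to the conjugacy classes of homomorphisms $\pi_1(C_y\setminus\{y\})\to\mathfrak S_3$ that send a loop around $y$ to a $3$-cycle. This loop is the product of the commutators of the standard pairs of free generators, and a $3$-cycle is a commutator. So such homomorphisms exist, and they are all surjective. In particular the covers have no nontrivial automorphisms.

The curves $C_y\setminus\{y\}$ form a topological fibre bundle over $Y$. Hence the isomorphism classes of these covers form a finite \'etale cover of $Y$. Let $S'$ be one of its connected components. Since there are no automorphisms, the covers glue to a finite cover $Y'\to Y\times_SS'$, and $Y'$ is smooth over $S'$. Both $S'$ and $Y'$ are projective, being finite over projective varieties.

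On $Y\times_SY$, let $\Delta$ be the diagonal, and let $M$ be the pullback of $K_{Y/S}$ by the first projection $p_1$. By the Hurwitz formula, $K_{Y'/S'}$ is the pullback of $M+\frac23\Delta$ by the finite morphism $Y'\to Y\times_SY$. It suffices to prove that this divisor is ample.

The divisor $M$ is nef. So is $N=M+\Delta$, because $N|_\Delta\sim0$. Let $V\subset Y\times_SY$ be a subvariety of dimension $k\ge1$. If $p_1|_V$ is generically finite, then $M^k\cdot V>0$. Otherwise $V=p_1^{-1}(V')$ with $\dim V'=k-1$. Since $N$ has degree one on the fibres of $p_1$, we then have
\[
M^{k-1}\cdot N\cdot V=K_{Y/S}^{k-1}\cdot V'>0.
\]
All mixed intersection numbers of $M$ and $N$ on $V$ are nonnegative. Thus $M+\frac23\Delta=\frac13M+\frac23N$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) is Proposition \ref{prop:curve}. For the other two parts, let $W$ be a product of $r-1$ curves of genus two; it is a point if $r=1$.

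\medskip
\noindent\textbf{Step 1}. We prove (1). Take the fibration of Lemma \ref{lem:kodaira} with $\dim S=q\ge2$, and multiply its total space by $W$. This gives a smooth contraction $Y\to S$ of relative dimension $r$ such that $L=K_{Y/S}$ is ample.

Choose a general pencil of hyperplane sections of $S$, and let $\widetilde S$ be the blow-up of its base locus. Let $\Gamma$ be the finite set of critical values of $\widetilde S\to\bP^1$, and take $\pi$ as in Lemma \ref{lem:covers}. Define
\[
Z=\widetilde S\times_{\bP^1}(R\times T),\qquad X=Y\times_SZ.
\]
Over $\bP^1\setminus\Gamma$, the morphism $Z\to R\times T$ is smooth. At the points over $\Gamma$, the morphism $Z\to\widetilde S\times T$ is \'etale. Hence $Z\to T$ is smooth. The fibres of $Z_t\to R$ are hyperplane sections of $S$, which are connected because $q\ge2$. So $Z\to T$ is a contraction. The projection $f\colon X\to Z$ is a smooth contraction, and it is a semistable family of type $(r,q)$ with $\Sigma_X=0$, $\Sigma_Z=0$ and $B=0$.

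Pull the pencil back to $Y$. Since $Y\to S$ is smooth, its base scheme is smooth of codimension two, with blow-up $\widetilde Y=Y\times_S\widetilde S$. Thus $X=\widetilde Y\times_{\bP^1}(R\times T)$, and $K_{X/Z}$ is the pullback of $L$. Lemma \ref{lem:pencil} now gives (1).

\medskip
\noindent\textbf{Step 2}. We prove (2). Let $Y=\bP^2\times W$, and let $\ell$ be the pullback of a line. Put $L=\ell+K_W$ and $H=2\ell$. Consider the pullback to $Y$ of the pencil of conics through four general points of $\bP^2$. The exceptional divisor $E\subset\widetilde Y$ consists of four disjoint copies of $\bP^1\times W$. The morphism $p\colon\widetilde Y\to\bP^1$ has three singular fibres, each of which is the product of $W$ with a pair of lines. Let $\Gamma$ be the set of the three critical values. Then
\[
p\colon(\widetilde Y,E+p^*\Gamma)\to(\bP^1,\Gamma)
\]
is semistable. Omitting $\mu^*$ from the notation, we have
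\[
K_{\widetilde Y/\bP^1}+E\sim(-3\ell+K_W+E)+2(2\ell-E)+E=L.
\]

Take $\pi$ as in Lemma \ref{lem:covers}. Let $Z=R\times T$ and $X=\widetilde Y\times_{\bP^1}Z$, and let $B$ be the pullback of $E$. Set $\Sigma_Z=\pi^*\Gamma$ and $\Sigma_X=B+f^*\Sigma_Z$, where $f\colon X\to Z$ is the projection. The morphism $Z\to\bP^1\times T$ is \'etale over $\Gamma\times T$, and $(\widetilde Y,E)$ is log smooth over $\bP^1\setminus\Gamma$. Hence $f\colon(X,B)\to Z/T$ is a semistable family of type $(r,1)$, and $K_{X/Z}+B$ is the pullback of $L$. Lemma \ref{lem:pencil} gives (2).
\end{proof}

\begin{rem}
For $r=1$, the family in Step 2 consists of conic bundles with four sections over a fixed curve of genus three. By \eqref{eq:jump}, for $t\ne0$,
\[
P_m(0)-P_m(t)=h^0(\CO_{\bP^2}(m-2))-2h^0(\CO_{\bP^2}(m-4))+h^0(\CO_{\bP^2}(m-6)).
\]
This equals $1$ for $m=2$, equals $3$ for $m=3$, and equals $4$ for all $m\ge4$. So in this family no plurigenus with $m\ge2$ is constant.
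\end{rem}

\begin{thebibliography}{BCHM10}
\small
\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cas21]{Cas21} P.~Cascini, \emph{New directions in the minimal model program}, Boll. Unione Mat. Ital. \textbf{14} (2021), 179--190.

\bibitem[CF18]{CF18} P.~Cascini and E.~Floris, \emph{On invariance of plurigenera for foliations on surfaces}, J. Reine Angew. Math. \textbf{744} (2018), 201--236.

\bibitem[Fan25]{Fan25} Z.~Fan, \emph{Volumes of foliations birationally bounded by algebraically integrable families}, arXiv preprint, December 2025.

\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Notes on the weak positivity theorems}, in: Algebraic varieties and automorphism groups, Adv. Stud. Pure Math. \textbf{75} (2017), 73--118.

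\bibitem[Fuj18]{Fuj18} O.~Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. \textbf{187} (2018), 639--665.

\bibitem[GHL26]{GHL26} Z.~Guo, B.~Hu, and X.~L\"u, \emph{The volume of foliated surfaces with geometric genus one}, arXiv:2610.19788.

\bibitem[HL21]{HL21} C.~D.~Hacon and A.~Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021), 205--229.

\bibitem[HM98]{HM98} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics \textbf{187}, Springer, 1998.

\bibitem[HMX18]{HMX18} C.~D.~Hacon, J.~McKernan, and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[HX13]{HX13} C.~D.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kee99]{Kee99} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

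\bibitem[Kod67]{Kod67} K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Mathematics \textbf{231}, Cambridge University Press, 2023.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LZ26]{LZ26} X.~L\"u and J.~Zhang, \emph{The volume of foliations induced by hyperelliptic fibrations}, arXiv:2612.30027.

\bibitem[PX17]{PX17} Zs.~Patakfalvi and C.~Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. \textbf{4} (2017), 29--39.

\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Siu02]{Siu02} Y.-T.~Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

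\bibitem[ST26]{ST26} C.~Spicer and L.~Tasin, \emph{Rank one foliations on toroidal varieties}, arXiv:2604.08100.
\end{thebibliography}

\end{document}
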